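# Logarithmic state space collapse in battery swapping networks with arbitrary charging times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sloothaak, Cruise, Shneer, Vlasiou and Zwart proved that a load-balanced network of battery swapping stations with $r$ vehicles and exponential charging times has imbalance $o(\sqrt r)$. They conjectured the same for every charging law with finite variance. We prove that, from a balanced start and for every charging law, the imbalance over a finite horizon is $O(\log r)$. The network can also be coupled to a single pooled station with error $O(\log r)$, and this order is optimal. For unbalanced starts, the conjectured collapse holds on all networks if and only if the charging law has no atoms. We also identify the limit process. For exponential charging times we prove a steady-state pooling bound that allows the number of stations to grow.

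## 1. The model and previous results

There are $r$ vehicles and $S\ge2$ stations. The stations are the vertices of a connected graph whose edges carry probabilities $q_e>0$ with sum one. Put $p_j=\frac12\sum_{e\ni j}q_e$.

Station $j$ has $F_j\ge1$ chargers and $B_j$ spare batteries. It holds $Q_j(t)$ batteries in need of charging. The number of busy chargers at $j$ and the number of driving vehicles are
$$Z_j=\min(Q_j,F_j),\qquad L=r-\sum_j(Q_j-B_j)^+ .$$
Requests occur at rate $\lambda(t)L(t-)$. Each request draws an edge $e$ with probability $q_e$ and joins the endpoint with the smaller $Q_j/p_j$. Ties are broken by a fair coin. Charging times are i.i.d. with law $G$ on $(0,\infty)$. The *imbalance* is
$$\Delta(t)=\max_j Q_j(t)/p_j-\min_jQ_j(t)/p_j .$$

Write $x_\Sigma=\sum_jx_j$, $F=\sum_jF_j$ and $B=\sum_jB_j$. The *pooled station* is the one-station system with $r$ vehicles, $F$ chargers and $B$ spares, started from $Q_\Sigma(0)$. Its processes carry the superscript $\circ$.

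When $\lambda$ is constant and $G$ has mean $1/\mu$, put $n=\lambda r/\mu$ and $\hat Q_j=(Q_j-p_jn)/(p_j\sqrt n)$. Square-root staffing means
$$F_j=p_j(n+\gamma\sqrt n)+O(1),\qquad B_j=p_j(n+\beta\sqrt n)+O(1).\tag{1}$$

The best results I know for this network are Theorems 4.5 and 4.6 of Sloothaak et al. [1]. They assume a fixed graph, constant $\lambda$, exponential $G$, staffing (1) with $\gamma\le\beta$, and convergence in law of $\hat Q(0)$. Their conclusions are:

* **(K1)** If $\Delta(0)/\sqrt r\to0$, then $\sup_{t\le T}\Delta(t)/\sqrt r\to0$ in probability.
* **(K2)** Without that hypothesis, the same holds on $[k_r/\sqrt r,T]$ whenever $k_r\to\infty$ and $k_r=o(\sqrt r)$.
* **(K3)** In the setting of (K1), all the $\hat Q_j$ converge to the solution of
$$dX=-\big(\lambda(X-\beta)^++\mu\min(X,\gamma)\big)\,dt+\sqrt{2\mu}\,dW .$$

Section 5.2 of [1] conjectures, from simulations, that collapse and pooling hold for every $G$ with finite mean and variance. Corollary 4.7 of [1] states steady-state consequences, but the required interchange of limits is proved there only for one station.

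The general many-server collapse theory of Dai and Tezcan [2] assumes exponential service. So does Tezcan's analysis of open, fully flexible systems [3]. Reed [4] treats general service times at a single open station. Peres, Talwar and Wieder [6] bound the gap of two-choice allocation on graphs without departures. Olesker-Taylor, Sauerwald and Zanetti study a version with removals (see the account in [7]). None of these results covers this network with general $G$.

## 2. New results

Fix $c_0\ge1$. We use the following assumptions.

* **(H1)** $\lambda(\cdot)$ is deterministic and measurable, with $1/c_0\le\lambda(t)\le c_0$.
* **(H2)** $|F_j-p_jF|\le c_0$ and $|B_j-p_jB|\le c_0$ for all $j$.
* **(H3)** $Q(0)$ is deterministic, $Q_\Sigma(0)\le c_0r$ and $L(0)\ge r/c_0$. Batteries charging at time $0$ have i.i.d. residual times whose law $G_0$ has density at most $c_0$.

These allow time-varying demand, an empty start, and any staffing level. Random initial states are handled by conditioning.

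We use the same letter for a law and its distribution function, and write $\bar G=1-G$. If $G$ has mean $1/\mu$, then $G_{\rm eq}$ is the law with density $\mu\bar G$. The model of [1] is the case where $G=G_0=G_{\rm eq}$ is exponential.

In Theorems 1–4 the graph is fixed and $T,a>0$ are arbitrary. The positive constants $C,c,\varepsilon$ depend only on the weighted graph, $G$, $c_0$, $T$ and $a$.

**Theorem 1 (collapse and pooling).** Assume (H1)–(H3), and let $G$ be any law on $(0,\infty)$. The network and the pooled station can be coupled so that, for large $r$, with probability at least $1-r^{-a}$,
$$\sup_{t\le T}\Big(\Delta(t)+\max_j|Q_j(t)-p_jQ^\circ(t)|+|L(t)-L^\circ(t)|\Big)\le C\big(\Delta(0)+\log r\big).$$

**Theorem 2 (optimality).** Assume also that $G$ has finite mean, $G_0=G_{\rm eq}$ and $Z_1(0)\ge r/c_0$. Then $\mathbb P(\sup_{t\le T}\Delta(t)\ge c\log r)\to1$.

**Theorem 3 (unbalanced starts).**

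(a) Assume (H1)–(H3), that $G$ has no atoms, and that $\Delta(0)\le\varepsilon r$. For large $r$, with probability at least $1-r^{-a}$,
$$\Delta(t)\le C\log r\qquad\text{for all }t\in[C\Delta(0)/r,\,T].$$

(b) Let $G$ have finite mean and an atom in $(0,T)$. Let $\lambda$ be constant and $G_0=G_{\rm eq}$. There is a four-station network with staffing (1) and convergent $\hat Q(0)$ such that, for every positive sequence $t_r\to0$,
$$\mathbb P\Big(\sup_{t_r\le t\le T}\Delta(t)\ge c\sqrt r\Big)\to1 .$$

Thus (K1) holds for every charging law, while (K2) holds on all networks exactly when the law has no atoms. In particular, (K2) fails for deterministic charging times. Even for exponential $G$, Theorem 3(a) improves the bound of [1] from $o(\sqrt r)$ to $O(\log r)$.

**Theorem 4 (limit process).** Let $G$ have finite mean $1/\mu$. Let $G_0=G_{\rm eq}$, let $\lambda$ be constant, and assume (1). If $\hat Q(0)\Rightarrow(X_0,\dots,X_0)$, then $\hat Q\Rightarrow(X,\dots,X)$ on $[0,T]$. Here $X$ is the unique continuous solution of
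$$\begin{aligned}X(t)={}&\xi(t)+X_0-\min(X_0,\gamma)G_{\rm eq}(t)+\int_{(0,t]}\big[(X(t-v)-\gamma)^+-(X_0-\gamma)^+\big]G(dv)\\&-\lambda\int_0^t\bar G(t-s)(X(s)-\beta)^+ds .\end{aligned}\tag{2}$$
The process $\xi$ is centred Gaussian and independent of $X_0$. For $s\le t$ its covariance is $\bar G_{\rm eq}(t-s)-\bar G_{\rm eq}(s)\bar G_{\rm eq}(t)$.

For exponential $G$, equation (2) is the equation in (K3). Without its last term it is Reed's equation [4].

For the last theorem, define the conductance
$$\Phi=\min_J \frac{q(\partial J)}{p(J)\,p(J^c)}>0 .$$
The minimum is over nonempty proper sets of stations, and $\partial J$ is the set of edges leaving $J$.

**Theorem 5 (steady state, growing networks).** Let $G$ be exponential and $\lambda$ constant. The graph may depend on $r$. Assume (H2) and
$$p_j\ge\frac1{c_0S},\qquad |F-n|,\,|B-n|\le c_0\sqrt n,\qquad S/\Phi\le\sqrt r .$$
For $r\ge r_0$, the stationary states $Q$ and $Q^\circ$ can be coupled so that
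$$\mathbb E\sum_j|Q_j-p_jQ^\circ|\le CS/\Phi .$$
Here $C$ and $r_0$ depend only on $\lambda,\mu,c_0$.

For a fixed graph the error is $O(1)$, which supplies the interchange of limits needed in [1]. On expanders, the error is $o(\sqrt r)$ whenever $S=o(\sqrt r)$. I do not prove a steady-state result for non-exponential $G$.

**Method.** With general $G$, past routing decisions affect future departures. A renewal identity, (8) below, bounds this effect by the past imbalance alone. This gives a Volterra inequality for $\Delta$. For pooling, we give the $i$-th charge the same duration in both systems. The variance of the difference of their noises is then bounded by the distance between the systems.

The martingale indexed by service starts and the comparison with an infinite-server queue follow [4, 5]. Theorem 5 uses the drift method [9] and generator comparison [10].

## 3. Preliminaries

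### Notation

Throughout, $r$ is large, and "w.h.p." means with probability $1-O(r^{-a-1})$. Subscripts on constants show extra dependence.

Put $h=T/\lceil Tr/\log r\rceil$ and $\ell=rh\sim\log r$. The *grid* is $h\mathbb Z\cap[0,T]$. For $I=(s,t]$ write $f(I)=f(s,t]=f(t)-f(s)$. Functions are extended by zero to negative times, and $(\nu*f)(t)=\int f(t-v)\,\nu(dv)$.

On $\mathbb R^S$ use the inner product $\langle x,y\rangle=\sum_jx_jy_j/p_j$ and its norm $\|\cdot\|$. Then $x^\perp=x-x_\Sigma p$ is the orthogonal projection onto $\{x_\Sigma=0\}$, and $\|Q^\perp\|\le\Delta\le C\|Q^\perp\|$. By (H2),
$$|Z_j-p_j\min(Q_\Sigma,F)|\le|Q_j^\perp|+c_0,\qquad|(Q_j-B_j)^+-p_j(Q_\Sigma-B)^+|\le|Q_j^\perp|+c_0.\tag{3}$$
In particular $\|Z^\perp\|\le\|Q^\perp\|+C$.

Let $\psi(y)=\frac12\sum_{e=\{i,j\}}q_e|y_i/p_i-y_j/p_j|$. If $y_\Sigma=0$, then
$$\sum_eq_e\min_{i\in e}\frac{y_i}{p_i}=-\psi(y),\qquad\psi(y)\ge\frac\Phi4|y|_1 .\tag{4}$$
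The identity follows from $2\min(u,v)=u+v-|u-v|$. For the inequality, put $x_j=y_j/p_j$ and $J_t=\{j:x_j>t\}$. Then
$$2\psi(y)=\int q(\partial J_t)\,dt\ge\Phi\int p(J_t)p(J_t^c)\,dt=\frac\Phi2\sum_{i,j}p_ip_j|x_i-x_j|\ge\frac\Phi2|y|_1 .$$

### The coupling

We construct three systems together: the network, the pooled station, and an infinite-server station. The last has $F=B=\infty$, carries the superscript $\infty$, and starts from $Q^\infty(0)=Z^\circ(0)$. All three use the following independent inputs.

* A Poisson process $\Pi$ of points $(t,k,e)$, where $1\le k\le r$, with intensity $q_e\lambda(t)\,dt$ for each pair $(k,e)$. Each point carries a tie-breaking coin. A point is a request in a given system when $k\le L(t-)$ in that system.
* An i.i.d. $G_0$ sequence. Each system uses its first $Z_\Sigma(0)$ terms as the initial residual times.
* An i.i.d. $G$ sequence $v_1,v_2,\dots$. In each system, the $i$-th charge started after time $0$ lasts $v_i$, wherever it takes place. Simultaneous starts are ordered by station.

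Let $\tau_i$ be the time of the $i$-th start. Let $\mathcal F_i$ be generated by $\Pi$, the initial residual times and $v_1,\dots,v_i$. Since charging times are positive, the trajectory up to and including $\tau_i$ does not depend on $v_i,v_{i+1},\dots$. Hence, in each system, $\tau_i$ and the station of the $i$-th start are $\mathcal F_{i-1}$-measurable.

For integrals against $\Pi$ we use a different filtration. It reveals all durations at time $0$ and reveals $\Pi$ as time passes.

Let $A_j,K_j,D_j$ count the requests, starts and completions at station $j$ in $(0,t]$. Then
$$Q=Q(0)+A-D,\qquad K=D+Z-Z(0).\tag{5}$$
In particular $K_j(I)\le A_j(I)+D_j(I)$ for every interval $I$. Let $A^e$ count the requests with edge $e$, and put
$$\Lambda(t)=\int_0^t\lambda(s)L(s)\,ds,\qquad N=D-Z(0)G_0-G*K .$$

### Two standard tools

**Lemma 1** (cf. Freedman [8]). Let $Y_i\in\{-1,0,1\}$ be adapted to a filtration $(\mathcal G_i)$, and suppose $\sigma=\sum_i\mathbb E(|Y_i|\mid\mathcal G_{i-1})<\infty$ almost surely. For $\eta\in(0,1]$ and $x>0$,
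$$\mathbb P\Big(\Big|\sum_i\big(Y_i-\mathbb E(Y_i\mid\mathcal G_{i-1})\big)\Big|>\eta\sigma+x/\eta\Big)\le2e^{-x}.$$
The same holds for $\int Y\,d\Pi$ with $Y$ predictable, with compensators in place of conditional means.

*Proof.* For $|y|\le1$ we have $e^y\le1+y+y^2$. So the partial sums define nonnegative supermartingales $\exp(\pm\eta\cdot\text{centred sum}-\eta^2\sigma)$. Apply Fatou's lemma and Markov's inequality. ∎

We always take $x=(a+3)\log r$. Then $O(r^2)$ applications of the lemma hold simultaneously w.h.p.

**Lemma 2.** Let $\nu$ be a finite measure on $(0,T]$ and $b\ge0$ a constant. If $f\ge0$ is bounded and measurable, and $f\le b+\nu*f$ on $[0,T]$, then $f\le C_\nu b$.

*Proof.* Choose $\theta>0$ with $\int e^{-\theta v}\nu(dv)\le1/2$. Then $m=\sup_te^{-\theta t}f(t)$ satisfies $m\le b+m/2$. ∎

### Local regularity

**Lemma 3.** Fix $\eta\in(0,1]$. W.h.p. the following hold for all $s\le t\le T$.

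(a) In each of the three systems, $(A_\Sigma+K_\Sigma+D_\Sigma)(s,t]\le C(r(t-s)+\ell)$.

(b) In the network, $L(t)\ge cr$.

(c) In the network, $|A^e(s,t]-q_e\Lambda(s,t]|$ and $\|N(s,t]\|$ are at most $\eta r(t-s)+C_\eta\ell$.

The constants in (a) and (b) do not depend on $\eta$.

*Proof.* (a) Let $I_k=((k-1)h,kh]$ for $1\le k\le T/h$. By Lemma 1, w.h.p. each $I_k$ contains at most $C\ell$ points of $\Pi$ and at most $C\ell$ completions of initial batteries.

The other completions in $I_k$ number $\sum_i\mathbf 1\{\tau_i+v_i\in I_k\}$. The conditional means of these indicators add up to $\int K_\Sigma(I_k-v)\,G(dv)$. By Lemma 1 and (5), w.h.p.
$$\max\{D_\Sigma(I_k),K_\Sigma(I_k)\}\le C\ell+2\int K_\Sigma(I_k-v)\,G(dv)\qquad\text{for all }k.\tag{6}$$

Choose $\theta>0$ with $\int e^{-\theta v}G(dv)\le1/16$, and let $m=\max_ke^{-\theta kh}K_\Sigma(I_k)<\infty$. The interval $I_k-v$ is covered by two cells of index at most $k-\lfloor v/h\rfloor$. Hence $K_\Sigma(I_k-v)\le2me^{\theta(kh-v+h)}$.

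Now (6) gives $m\le C\ell+e^{\theta h}m/4$, so $m\le C\ell$. Using (6) again, every cell contains at most $C\ell$ events. This proves (a).

(b) Let $\underline L$ start at $L(0)$ and decrease by one at each point of $\Pi$ with $k\le\underline L(t-)$. Then $\underline L\le L$, because when they are equal, any decrease of $L$ is also a decrease of $\underline L$. The variable $\underline L(T)$ is binomial with mean at least $e^{-c_0T}r/c_0$. Chernoff's bound gives (b).

(c) First let $s,t$ be grid points. The compensator of $A^e(s,t]$ is $q_e\Lambda(s,t]\le c_0r(t-s)$. The increment $N_j(s,t]$ is the sum of two centred sums of indicators, one for initial batteries and one for later charges. Their compensators are $Z_j(0)G_0(s,t]$ and $(G*K_j)(s,t]$. By (H3) and (a), both are at most $C(r(t-s)+\ell)$.

Apply Lemma 1 with a sufficiently small multiple of $\eta$. For general $s,t$, rounding to the grid changes each quantity by at most $C\ell$, by (a). ∎

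## 4. Collapse

The next lemma is pathwise. It shows that routing corrects any disturbance made of a part with small slope and a part with small amplitude.

**Lemma 4.** There are constants $\eta_0,c_1\in(0,1]$ with the following property. Work on the event of Lemma 3, with some $\eta\le\eta_0$. Suppose $D^\perp=R+W$, where $R$ and $W$ take values in $\{x_\Sigma=0\}$ and vanish at time $0$. Suppose also that
$$\|R(s,t]\|\le\eta_0r(t-s)+M\ell\qquad(0\le s\le t\le T).$$
Then for all $t\le T$,
$$\|Q^\perp(t)\|\le\big(\|Q^\perp(0)\|-c_1rt\big)^++C\sup_{s\le t}\|W(s)\|+C_{M,\eta}\,\ell .\tag{7}$$

*Proof.* Fix $t$ and put $w=\sup_{s\le t}\|W(s)\|$. Define
$$Y=Q^\perp+W=Q^\perp(0)+A^\perp-R,\qquad\rho=\ell\max(1,M/\eta_0,C_\eta/\eta_0).$$
Consider a block $I=(s,s+\rho/r]\subset[0,t]$, and let $y=Y(s)$. The constants below do not depend on $\eta_0$, $\eta$ or $M$. Within the block, $Q$ and $Y$ move by at most $C\rho$, and
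$$A_\Sigma(I)\le C\rho,\quad\Lambda(I)\ge c\rho,\quad|A^e(I)-q_e\Lambda(I)|\le2\eta_0\rho,\quad\|R(I)\|\le2\eta_0\rho .$$

For $u\in I$ and every station $i$, the quantity $Q_i(u-)/p_i-Q_\Sigma(s)$ is within $C(w+\rho)$ of $y_i/p_i$. So a request with edge $e$ joins a station $j$ with
$$y_j/p_j\le\min_{i\in e}y_i/p_i+C(w+\rho).$$
Sum this over the requests in $I$ and use (4):
$$\langle y,A^\perp(I)\rangle=\langle y,A(I)\rangle\le-\Lambda(I)\psi(y)+C\eta_0\rho\|y\|+C\rho(w+\rho).$$

By (4), $\psi(y)\ge c\|y\|$. For sufficiently small $\eta_0$ and $c_1$, expanding the square therefore gives
$$\|Y(s+\rho/r)\|^2\le\|y\|^2-4c_1\rho\|y\|+C\rho(w+\rho).$$
If $\|y\|\ge C'(w+\rho)$ for a large constant $C'$, the right side is at most $(\|y\|-c_1\rho)^2$. Otherwise $\|Y(s+\rho/r)\|\le C'(w+\rho)+C\rho$. In both cases
$$\|Y(s+\rho/r)\|\le\max\{\|y\|-c_1\rho,\ C(w+\rho)\}.$$

Iterate over the complete blocks in $[0,t]$. The last incomplete block adds at most $C\rho$. Finally, $\|Q^\perp\|\le\|Y\|+w$. ∎

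### The renewal identity

Let $V=\sum_{k\ge1}G^{*k}$ and $U=\delta_0+V$. Both measures are finite on $[0,T]$, and $V(\{0\})=0$. By (5) and the definition of $N$,
$$D=Z(0)G_0+N+G*(Z-Z(0))+G*D .$$
Put $\tilde Z(t)=Z^\perp(t)-Z^\perp(0)$ for $t\ge0$, and $\tilde Z(t)=0$ for $t<0$. Solving the renewal equation and projecting gives
$$D^\perp=U*N^\perp+Z^\perp(0)\,(U*G_0)+V*\tilde Z .\tag{8}$$
Take $\eta=\eta_0/(3U([0,T]))$ in Lemma 3. Then
$$\|(U*N^\perp)(s,t]\|\le\tfrac13\eta_0r(t-s)+C\ell.\tag{9}$$

### The bound on $\Delta$ in Theorem 1

Let $R$ be the first term of (8), and let $W$ be the sum of the other two. Put $g(t)=\sup_{s\le t}\|Q^\perp(s)\|$. Since $\|Z^\perp\|\le\|Q^\perp\|+C$ and $g$ is nondecreasing,
$$\sup_{s\le t}\|W(s)\|\le C(\Delta(0)+1)+(V*g)(t).$$
Lemma 4 gives $g\le C(\Delta(0)+\ell)+C\,V*g$. By Lemma 2, w.h.p.
$$\sup_{t\le T}\Delta(t)\le C(\Delta(0)+\ell).\tag{10}$$

### Proof of Theorem 3(a)

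Since $G$ has no atoms, neither does $V$. Let $\omega(x)$ be the largest $V$-measure of a subinterval of $[0,T]$ of length at most $x$. Then $\omega(x)\to0$ as $x\to0$.

Put $t_0=\|Q^\perp(0)\|/(c_1r)$, so that $t_0\le\Delta(0)/(c_1r)\le\varepsilon/c_1$. Split $\tilde Z=\tilde Z^{(1)}+\tilde Z^{(2)}$, where $\tilde Z^{(1)}(t)=\tilde Z(\min(t,t_0))$. In (8) take
$$R=U*N^\perp+Z^\perp(0)(U*G_0)+V*\tilde Z^{(1)},\qquad W=V*\tilde Z^{(2)} .$$

By (H3), the second term of $R$ has increments of norm at most $C(\varepsilon r+1)(t-s)$.

For the third term, first let $t-s\le h$. By Lemma 3(a), the difference $\tilde Z^{(1)}(t-v)-\tilde Z^{(1)}(s-v)$ has norm at most $C\ell$. It vanishes unless $s-t_0<v<t$. Cutting a general interval into pieces of length at most $h$, we obtain
$$\|(V*\tilde Z^{(1)})(s,t]\|\le C\,\omega(t_0+h)\,(r(t-s)+\ell).$$
Together with (9), this shows that Lemma 4 applies when $\varepsilon$ is small and $r$ is large.

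Let $g(t)=\sup_{t_0\le s\le t}\|Q^\perp(s)\|$ for $t\ge t_0$, and $g(t)=0$ otherwise. Then $\|\tilde Z^{(2)}\|\le2g+C$. The first term on the right of (7) vanishes for $t\ge t_0$. Hence $g\le C\ell+C\,V*g$, and Lemma 2 gives $g\le C\ell$. ∎

## 5. Pooling and the limit process

**Lemma 5.** Take two of the three systems. Denote their totals over stations by $A,K,D,Z$ and $A',K',D',Z'$. Fix $\eta\in(0,1]$. W.h.p., for all $t\le T$,
$$\Big|A(t)-A'(t)-\int_0^t\lambda(L-L')\,ds\Big|\le\eta\int_0^t\lambda|L-L'|\,ds+C_\eta\ell,$$
$$\big|D(t)-D'(t)-(G*(K-K'))(t)\big|\le|Z(0)-Z'(0)|+\eta\,(G*|K-K'|)(t)+C_\eta\ell .$$

*Proof.* By Lemma 3(a), each term changes by at most $C\ell$ within a cell. So it suffices to treat grid times.

The first bound is Lemma 1 with integrand $\mathbf 1\{k\le L(s-)\}-\mathbf 1\{k\le L'(s-)\}$.

For the second, the numbers of initial batteries completed by time $t$ differ by at most $|Z(0)-Z'(0)|$. The rest of $D(t)-D'(t)$ is $\sum_iY_i$, where
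$$Y_i=\mathbf 1\{\tau_i+v_i\le t\}-\mathbf 1\{\tau_i'+v_i\le t\}.$$
Both $\tau_i$ and $\tau_i'$ are $\mathcal F_{i-1}$-measurable, so the conditional means add up to $(G*(K-K'))(t)$. The sets $\{i:\tau_i\le s\}$ and $\{i:\tau_i'\le s\}$ are initial segments of $\mathbb N$, of lengths $K(s)$ and $K'(s)$. Therefore
$$\sum_i\mathbb E(|Y_i|\mid\mathcal F_{i-1})=\int\sum_i\big|\mathbf 1\{\tau_i\le t-v\}-\mathbf 1\{\tau_i'\le t-v\}\big|\,G(dv)=(G*|K-K'|)(t).$$
Apply Lemma 1. ∎

### End of the proof of Theorem 1

Put $b=\Delta(0)+\ell$ and $d=|A_\Sigma-A^\circ|+|D_\Sigma-D^\circ|$. By (3), (5) and (10),
$$|Q_\Sigma-Q^\circ|\le d,\qquad|L-L^\circ|\le d+Cb,\qquad|Z_\Sigma-Z^\circ|\le d+Cb,\qquad|K_\Sigma-K^\circ|\le2d+Cb .$$
Lemma 5 with $\eta=1$ gives
$$d(t)\le Cb+2c_0\int_0^td(s)\,ds+4(G*d)(t).$$
By Lemma 2, $d\le Cb$. Since $Q_j-p_jQ^\circ=Q_j^\perp+p_j(Q_\Sigma-Q^\circ)$, the theorem follows. ∎

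### Proof of Theorem 4

By Skorokhod representation and conditioning, we may assume that $Q(0)$ and $X_0$ are deterministic. Then (H1)–(H3) hold for large $r$, and $\Delta(0)=o(\sqrt r)$. By Theorem 1 it suffices to show that $X^r=(Q^\circ-n)/\sqrt n$ converges to $X$. Write $\|\cdot\|_T$ for the supremum norm on $[0,T]$.

*The noise.* We have $\mathbb EQ^\infty=Z^\circ(0)\bar G_{\rm eq}+nG_{\rm eq}$. Put $\xi^r=(Q^\infty-\mathbb EQ^\infty)/\sqrt n$.

The process $Q^\infty$ is the number of surviving initial batteries, plus a Poisson arrival process of rate $\mu n$, minus a Poisson departure process of intensity $\mu nG(t)$. By Donsker's theorems, each of these three terms, centred and scaled, has a continuous limit. So $\xi^r$ is tight, with continuous limit points.

The pairs (arrival time, duration) form a Poisson process of intensity $\mu n\,dt\,G(dv)$, independent of the initial batteries. The central limit theorem therefore gives Gaussian finite-dimensional limits. For $s\le t$ their covariance is
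$$G_{\rm eq}(s)\bar G_{\rm eq}(t)+\mu\int_0^s\bar G(t-u)\,du=\bar G_{\rm eq}(t-s)-\bar G_{\rm eq}(s)\bar G_{\rm eq}(t).$$
Hence $\xi^r\Rightarrow\xi$.

*The solution map.* Write (2) as $X=\xi+\Gamma X$. Then $|\Gamma x-\Gamma x'|\le\nu*|x-x'|$, where $\nu(dv)=G(dv)+\lambda\,dv$. So $\Gamma$ is a contraction in the weighted norm used in Lemma 2.

For each bounded Borel $f$, the equation $x=f+\Gamma x$ thus has a unique bounded solution $\Psi(f)$, and $\Psi$ is Lipschitz for $\|\cdot\|_T$. If $f$ is continuous and $f(0)=0$, the map $x\mapsto f+\Gamma x$ preserves the continuous functions starting at $X_0$. In that case $\Psi(f)$ is continuous.

*The equation for $X^r$.* Put $Y=(Q^\circ-F)^+$. We have
$$K^\circ-K^\infty=A^\circ-A^\infty-(Y-Y(0)),\qquad L^\circ-L^\infty=-(Q^\circ-B)^+,$$
$$Q^\circ=Q^\infty+Y(0)+(A^\circ-A^\infty)-(D^\circ-D^\infty).$$
By the first bound of Lemma 5, w.h.p. both $\|L^\circ-L^\infty\|_T$ and $\|K^\circ-K^\infty\|_T$ are at most $C\sqrt n(1+\|X^r\|_T)$. Substituting both bounds of Lemma 5 into the last identity gives
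$$Q^\circ(t)=Q^\infty(t)+Y(0)+(G*(Y-Y(0)))(t)-\lambda\int_0^t\bar G(t-s)(Q^\circ(s)-B)^+ds,$$
up to an error of at most $C\eta\sqrt n(1+\|X^r\|_T)+C_\eta\ell$.

After centring and scaling, this says $X^r=\Psi(\xi^r+\epsilon^r)$, where, for each fixed $\eta$, w.h.p.
$$\|\epsilon^r\|_T\le C\eta(1+\|X^r\|_T)+o(1).$$
Taking $\eta$ small and using the Lipschitz property shows that $\|X^r\|_T$ is tight. Since $\eta$ is arbitrary, $\|\epsilon^r\|_T\to0$ in probability. The continuous mapping theorem gives $X^r\Rightarrow\Psi(\xi)$. ∎

## 6. Lower bounds

### Proof of Theorem 2

Give each station its own i.i.d. sequence of charging times. This does not change the law of the network. Choose $t_1\in(0,T]$ with $G(t_1)\le1/2$ and $G_{\rm eq}(t_1)\le1/4$. Let $k=\lceil\varepsilon\log r\rceil$, and take $\lfloor t_1r/k\rfloor$ consecutive windows of length $k/r$ in $[0,t_1]$.

At the start of each window, reveal the past, including the full durations of the charges started since time $0$. Do not reveal the residual times of surviving initial batteries. Call the window *ready* if both of the following hold:

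* at least $r/(2c_0)$ initial batteries are still charging at station 1;
* at most $M_2k$ of the revealed charges at station 2 end in the window.

By the law of large numbers, the first condition holds for all windows with probability tending to one. By Lemma 3(a), w.h.p. the second fails for at most $Cr/(M_2k)$ windows. So we can fix an integer $M_2$, independent of $\varepsilon$, such that at least half of the windows are ready with probability tending to one. Fix an integer $M_1$ with $M_1/p_1-M_2/p_2\ge2$.

Condition on the information at the start of a ready window. The surviving initial batteries finish in the window independently, each with probability between $\mu k/(2r)$ and $2\mu k/r$. The following four events are independent, and each has probability at least $e^{-Ck}$.

1. The window contains no point of $\Pi$.
2. No initial battery at station 2 finishes in the window.
3. The next $M_2k$ charging times at station 2 all exceed $k/r$.
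4. At least $M_1k$ initial batteries at station 1 finish in the window.

For the fourth event, split the survivors into $M_1k$ groups of size at least $cr/k$. Each group contains a completion with probability bounded below.

Suppose all four events occur. There are no requests, so every start at station 2 is triggered by a completion there. By event 3, station 2 then has at most $M_2k$ completions. Thus $Q_2/p_2-Q_1/p_1$ rises by at least $2k$, and $\Delta\ge k$ at one endpoint of the window.

For small $\varepsilon$, this last event has conditional probability at least $r^{-1/2}$ in every ready window. The probability that at least half of the windows are ready and the event fails in all of them is at most $(1-r^{-1/2})^{cr/k}$, which tends to zero. ∎

### Proof of Theorem 3(b)

The idea is that correcting the initial imbalance causes a burst of starts. An atom later reproduces this burst as departures, faster than a weak edge can compensate.

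Let $\alpha=G(\{t_*\})>0$, where $t_*<T$. Take the path $1-2-3-4$ with $q_{23}=\alpha/8$ and $q_{12}=q_{34}=(1-q_{23})/2$. Then $p_2\ge1/4$. The functional $\chi(x)=x_1+x_2-x_3-x_4$ vanishes at $p$, so $\chi(x)=\chi(x^\perp)$. Start from
$$Q_2(0)=F_2-\lfloor\sqrt r\rfloor,\qquad Q_j(0)=F_j+\lfloor\sqrt r\rfloor\quad(j\ne2).$$

Let $\delta=\kappa/\sqrt r$ and $m=\lambda r\delta=\lambda\kappa\sqrt r$. By Lemma 3(a), we can fix $\kappa>0$ so that w.h.p. each $Q_j$ moves by at most $\sqrt r/2$ during $[0,\delta]$. Below, $o(m)$ is meant in probability. Since Lemma 3(c) holds for every $\eta$, the errors it bounds are $o(m)$, uniformly over intervals of length $\delta$.

*The burst.* During $[0,\delta]$ we have $Z_2=Q_2$, $Z_j=F_j$ for $j\ne2$, and $L=r-O(\sqrt r)$. Station 2 is strictly the least loaded, so it receives all requests on its two edges. Hence $A_2(\delta)=2p_2m+o(m)$. Also
$$D_2(\delta)\le Z_2(0)\mu\delta+G(\delta)K_2(\delta)+N_2(\delta)=p_2m+o(m).$$
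Therefore $\chi(\tilde Z(\delta))=A_2(\delta)-D_2(\delta)\ge m/4-o(m)$.

*The later departures.* Let $J=(t_*,t_*+\delta]$ and $M=\sup_{t_r\le t\le T}\Delta(t)$. By (8),
$$\chi(D(J))=\int\chi\big(\tilde Z(t_*+\delta-v)-\tilde Z(t_*-v)\big)\,V(dv)+o(m).$$
The integrand vanishes for $v>t_*+\delta$. Split the remaining range into three parts.

* The point $v=t_*$ has $V$-mass at least $\alpha$. It contributes at least $\alpha m/4-o(m)$.
* The set $(t_*-t_r,t_*+\delta]\setminus\{t_*\}$ has $V$-mass tending to zero. The integrand is $O(m)$ by Lemma 3(a), so this part contributes $o(m)$.
* For $v\le t_*-t_r$, both time arguments lie in $[t_r,T]$. By (3), this part contributes at most $C(M+1)$ in absolute value.

Thus $\chi(D(J))\ge\alpha m/4-CM-o(m)$. On the other hand,
$$\chi(A(J))\le A^{12}(J)-A^{34}(J)+A^{23}(J)\le\alpha m/8+o(m).$$
Finally, $|\chi(A(J))-\chi(D(J))|=|\chi(Q^\perp(J))|\le CM$. Combining the three bounds gives $CM\ge\alpha m/8-o(m)$, as required. ∎

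## 7. Proof of Theorem 5

In this section constants depend only on $\lambda,\mu,c_0$. Taking $J=\{j\}$ with $p_j\le1/2$ shows that $\Phi\le4$. Hence $S\le4\sqrt r$ and $1/p_j\le C\sqrt r$.

The chain $Q$ has a finite state space and can reach $0$ from every state. So it has a unique stationary law, under which every function has mean drift zero. Let $x_j=Q_j/p_j$, and let $\lambda_j$ be the state-dependent request rate at station $j$. Since $\mathbb E\lambda_j=\mu\,\mathbb EZ_j\le\mu F_j$,
$$\sum_j\mathbb E(\lambda_j+\mu Z_j)/p_j\le CSr.\tag{11}$$

**Step 1: most vehicles are driving.** Put $y=\sum_jp_j(x_j-B)^+$, so that $|r-L-y|\le c_0S$. Consider the function $\frac12\sum_jp_j((x_j-B)^+)^2$. When $Q_j$ jumps by $\pm1$, its increment is at most $\pm(x_j-B)^++1/(2p_j)$.

A minimum over an edge is at most the average over that edge, so $\sum_j\lambda_j(x_j-B)^+\le\lambda Ly$. If $x_j>B$, then $Z_j\ge p_j(n-C\sqrt r)$. Zero mean drift, (11) and $\lambda r=\mu n$ now give
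$$\lambda\,\mathbb Ey^2\le C\sqrt r\,\mathbb Ey+CSr .$$
Hence $\mathbb Ey^2\le CSr$, and
$$\mathbb P(L<r/2)\le CS/r.\tag{12}$$

**Step 2: collapse.** When $Q_j$ jumps by $\pm1$, the increment of $\frac12\|Q^\perp\|^2$ is at most $\pm Q_j^\perp/p_j+1/(2p_j)$. By (4) and (11),
$$\lambda\,\mathbb E[L\psi(Q^\perp)]+\mu\,\mathbb E\langle Q^\perp,Z\rangle\le CSr .$$
Since $|Z_j-p_j\min(x_j,F)|\le c_0$,
$$\langle Q^\perp,Z\rangle\ge\sum_jp_j(x_j-Q_\Sigma)\big(\min(x_j,F)-\min(Q_\Sigma,F)\big)-c_0\sum_j|x_j-Q_\Sigma|\ge-c_0^2S|Q^\perp|_1 .$$

Put $m=\mathbb E|Q^\perp|_1$. On $\{L\ge r/2\}$ use the inequality in (4). On the complement use (12) and $|Q^\perp|_1\le2(r+B)$. This gives
$$m\le\frac{C(Sr+Sm)}{r\Phi}+CS\le\frac{CS}\Phi+\frac{Cm}{\sqrt r}.$$
So $m\le CS/\Phi$ for large $r$.

**Step 3: comparison of totals.** The pooled station is a birth–death chain on $\{0,\dots,B+r\}$, with rates $b(k)=\lambda(r-(k-B)^+)$ and $d(k)=\mu\min(k,F)$. The total $Q_\Sigma$ takes values in the same set.

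Let $f$ be 1-Lipschitz. The increments $u(k)$ of a solution of the Poisson equation for $f$ satisfy
$$b(k)u(k)-d(k)u(k-1)=\mathbb Ef(Q^\circ)-f(k),\tag{13}$$
where we set $u(-1)=u(B+r)=0$. We claim that $|u|\le C$.

Taking differences in (13) gives $|\mathcal Hu|\le1$ on $\{0,\dots,B+r-1\}$, where
$$\mathcal Hu(k)=b(k+1)\big(u(k+1)-u(k)\big)+d(k)\big(u(k-1)-u(k)\big)-\big(\lambda\mathbf 1_{k\ge B}+\mu\mathbf 1_{k<F}\big)u(k).$$
This is the generator of a finite chain that is killed almost surely, so $(-\mathcal H)^{-1}$ has nonnegative entries. It therefore suffices to find $\bar u\le C$ with $\mathcal H\bar u\le-1$.

Choose a smooth, compactly supported $\varphi$ with $\mu(\varphi''+c_0|\varphi'|)\le-2$ on $[-c_0,c_0]$. On that interval, a large negative multiple of $e^{2c_0z}$ works. Put $\bar u(k)=M+\varphi((k-n)/\sqrt n)$. For $F\le k<B$ and large $r$, Taylor's formula gives
$$\mathcal H\bar u(k)=\mu\varphi''+\mu\frac{n-F}{\sqrt n}\varphi'+O(n^{-1/2})\le-1 .$$

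For all other $k$, the killing rate is at least $\min(\lambda,\mu)$. The first two terms of $\mathcal H\bar u(k)$ vanish unless $|k-n|\le C\sqrt n$. In that range $|b(k+1)-d(k)|\le C\sqrt n$, so their sum is at most $C$. Taking the constant $M$ large proves the claim.

Stationarity of the network gives $\mathbb E[\lambda L\,u(Q_\Sigma)-\mu Z_\Sigma\,u(Q_\Sigma-1)]=0$. Subtract this from the expectation of (13) at $k=Q_\Sigma$, and use (3):
$$|\mathbb Ef(Q^\circ)-\mathbb Ef(Q_\Sigma)|\le C\,\mathbb E\big(|\lambda L-b(Q_\Sigma)|+|\mu Z_\Sigma-d(Q_\Sigma)|\big)\le C(m+S)\le CS/\Phi .$$
By Kantorovich duality, there is a coupling with $\mathbb E|Q_\Sigma-Q^\circ|\le CS/\Phi$. Adding the bound of Step 2 proves the theorem. ∎
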